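# A short proof of Gabai's rigidity theorem for hyperbolic 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gabai proved that a closed hyperbolic 3-manifold with a tube of radius $(\log 3)/2$ is topologically rigid, and that its hyperbolic metric is unique up to isotopy. We give a short proof whose analytic input is the classical Plateau problem in a compact ball. It needs no laminations, complete least area planes, hyperbolization or Ricci flow.

Waldhausen [W] showed that homotopy type determines a closed Haken 3-manifold, and that homotopic homeomorphisms of such a manifold are isotopic. For hyperbolic manifolds, Mostow's theorem [Mo] settles neither question. It compares two manifolds already known to be hyperbolic, and only up to homotopy. Gabai answered both questions in the presence of a sufficiently thick tube; the result was announced in [G2] and proved in [G3]. Gabai, Meyerhoff and N. Thurston [GMT] then treated all closed hyperbolic 3-manifolds with the aid of a computer. Gabai's proof rests on laminations of $\mathbb H^3$ by planes that are least area for an arbitrary cocompact metric. Further work of Soma [So] and Coskunuzer [Co] produces properly embedded planes. A different route goes through Ricci flow, using Perelman [P] for (i) below and Bamler and Kleiner [BK] for (ii) and (iii).

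**Theorem 1** (Gabai). *Suppose that some closed geodesic of the closed orientable hyperbolic 3-manifold $N$ is the core of an embedded tube of radius $(\log 3)/2$. Then:*

(i) *Every homotopy equivalence from an irreducible 3-manifold $M$ to $N$ is homotopic to a homeomorphism.*

(ii) *Any two homotopic homeomorphisms $M\to N$ are isotopic.*

(iii) *Any two hyperbolic metrics on $N$ are joined by a path of hyperbolic metrics.*

*Remarks.* (i) As in [G2], the tube is closed. We prove the theorem under the weaker insulator condition of [G2], recalled in Definition 3.

(ii) The plan is Gabai's. Minimal surfaces cut out a solid torus, its core is independent of the metric, and Waldhausen's theorems apply to the complement. No result of [G1], [G2] or [G3] is assumed.

(iii) The main simplification is to replace each lamination by a single compact disk, whose size is fixed in advance. The one estimate needed for this (Lemma 8) follows from a first order differential inequality. The solid torus is then found by innermost disk moves. Finally, an observation about free groups (Lemma 6) gives both the homeomorphism and the isotopy. It replaces the theorem of Siebenmann used in [G2].

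We use the following classical results. "Least area" means least area among all Lipschitz disks with the same boundary.

**(A)** [W, 6.1, 7.1, 3.2] Let $X,X'$ be compact, orientable and irreducible, each bounded by one incompressible torus, with $X$ not an $I$-bundle. A $\pi_1$-injective map $X\to X'$ that restricts to a homeomorphism of the boundaries is homotopic, rel boundary, to a homeomorphism. A homeomorphism of $X$ that is homotopic to the identity is isotopic to it. An incompressible torus in $T^2\times I$ is boundary parallel.

**(B)** Covers of orientable irreducible 3-manifolds are irreducible [MSY]. An open, orientable, irreducible 3-manifold is the interior of a compact one if, for each compact submanifold, every complementary component has finitely generated $\pi_1$ [Tu]. If also its fundamental group is $\mathbb Z$, it is therefore an open solid torus.

**(C)** A knot generating $\pi_1$ of an open solid torus is a core if and only if its preimage in the universal cover has complement with fundamental group $\mathbb Z$. Any two cores are isotopic. (See [He, Chapter 10] and [FuG, Core lemma].)

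**(D)** A smooth Jordan curve on the boundary of a Riemannian 3-ball with strictly convex boundary spans a least area disk in the ball. Every such disk is smooth and properly embedded [MY]. If the curve is fixed and the metrics converge smoothly, then a subsequence of such disks converges uniformly to a least area disk for the limit metric. This is the usual compactness of energy minimizers normalized at three points [Mr].

**(E)** [MY] Embedded least area disks $E,E'$ with $\partial E\cap E'=E\cap\partial E'=\emptyset$ are disjoint. (Otherwise $E\cap E'$ contains a Jordan curve, and one lowers area by exchanging subdisks and rounding the corner.)

**(F)** Finitely generated linear groups are residually finite [Ma]. A 3-manifold has an essentially unique smooth structure, its homeomorphisms are isotopic to diffeomorphisms, and isotopic diffeomorphisms are smoothly isotopic [Mu], [Ce]. We therefore work smoothly.

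**Example 2.** Write $N=\mathbb H^3/G$ and let $\rho$ be the hyperbolic metric. Distances, closed balls $B(x,r)$ and closed neighborhoods $\mathcal N_r(\cdot)$ always refer to $\rho$. Let $\delta$ be a simple closed geodesic in $N$, with preimage $\Delta=\bigcup\delta_i$. Write $g\delta_i=\delta_{gi}$ for $g\in G$.

For $i\ne j$, the common perpendicular of $\delta_i$ and $\delta_j$ has length $d_{ij}$ and midpoint $m_{ij}$. The *midplane* $D_{ij}$ is its perpendicular bisector, and $H_{ij}$ is the closed half-space bounded by $D_{ij}$ that contains $\delta_j$. The $d_{ij}$ have a positive lower bound. Only finitely many $j$, modulo the stabilizer of $\delta_i$, have $d_{ij}$ below a given number. The group $G$ acts freely on unordered pairs $\{i,j\}$, since an element preserving a pair fixes $m_{ij}$.

Take upper half-space coordinates $(\zeta,h)\in\mathbb C\times(0,\infty)$ in which $\delta_i$ is the vertical axis. Then $H_{ij}$ is the half-ball over a closed disk $C_{ij}\subset\mathbb C$ with some center $\zeta_{ij}$ and with radius $|\zeta_{ij}|/\cosh(d_{ij}/2)$.

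**Definition 3** [G2]. The geodesic $\delta$ satisfies the *insulator condition* if, for each $i$, no three of the circles $\partial C_{ij}$ together separate $0$ from $\infty$.

*Remarks.* (i) Under the hypothesis of Theorem 1 we have $d_{ij}>\log3$, so $\cosh(d_{ij}/2)>2/\sqrt3$. Each $C_{ij}$ then subtends an angle less than $2\pi/3$ at $0$, and any three of them miss some ray from $0$. Thus the insulator condition holds.

(ii) We use the condition only through the following consequence, in which $i$ is fixed.

$$\text{If finitely many disks } C_{ij} \text{ meet pairwise, then } 0 \text{ is not in the convex hull of their centers.}\tag{1}$$

Indeed, the segment joining two centers lies in the union of the two disks, and so misses $0$. If $0$ were in the convex hull, it would be inside a triangle whose sides are covered by three disks. Every path from $0$ to $\infty$ would then meet one of their three circles.

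The next four statements reduce Theorem 1 to an isotopy problem for $\Delta$. They do not use the insulator condition.

**Lemma 4.** *Let $\beta$ be a simple closed geodesic in a closed orientable hyperbolic 3-manifold $X$, and let $\gamma$ be a knot in a closed orientable irreducible 3-manifold $X'$. Suppose that an isomorphism $\pi_1X\to\pi_1X'$ is covered by an injection $\pi_1(X-\beta)\to\pi_1(X'-\gamma)$ taking a peripheral subgroup onto a peripheral subgroup. Then the isomorphism is induced by a diffeomorphism.*

*Proof.* Both knots are essential, so their exteriors are irreducible. The groups of the exteriors surject onto $\pi_1X$, so the exteriors are neither solid tori nor $I$-bundles. Realize the injection by a map of exteriors that is a diffeomorphism on the boundary. By (A) we may take it to be a diffeomorphism. A meridian generates the kernel of the map from the peripheral subgroup to the group of the closed manifold. So meridians go to meridians, and the diffeomorphism extends over the solid tori. ∎

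**Proposition 5** (cf. [G1]). *Let $f:M\to N$ be a homotopy equivalence with $M$ irreducible, and use $f$ to identify $\pi_1M$ with $G$. Then the universal cover of $M$ can be identified with $\mathbb H^3$ so that the deck transformations $g^*$, $g\in G$, satisfy $g^*=g$ for all $g$ in some finite index normal subgroup $\Gamma$.*

*Proof.* Since $H_3(M)=\mathbb Z$, the manifold $M$ is closed and orientable. Choose $G$-equivariant maps $u:\mathbb H^3\to\widetilde M$ and $v:\widetilde M\to\mathbb H^3$, and equivariant homotopies from $uv$ and $vu$ to the identity. The tracks of these homotopies have bounded length. Let $Z=\langle z\rangle$ be the stabilizer of $\delta_0$, and put $Y=\mathbb H^3/Z$, $Y'=\widetilde M/Z$ and $\beta=\delta_0/Z$. The maps and homotopies descend to proper ones on $Y$ and $Y'$.

We claim that $Y'$ is an open solid torus. Let $C\subset Y'$ be a compact submanifold. Homotope the identity of $Y'$ to $uv$, and then insert between $v$ and $u$ the radial deformation of $Y$ onto a tube whose interior contains $u^{-1}(C)$. This homotopy ends in a compact set, and the tracks of all points outside some compact set miss $C$. Damped by a cutoff function, it deforms the closure of $Y'-C$ within itself into a compact set. So the components of $Y'-C$ have finitely generated groups, and (B) proves the claim.

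Write $Y'=S^1\times\mathbb R^2$, and choose in turn:

- a round solid torus $W\subset Y'$ with $v^{-1}(\beta)$ in its interior;
- a tube $T$ about $\beta$ with $u^{-1}(W)$ in its interior, whose radius exceeds the lengths of the tracks of $vu\simeq\mathrm{id}$;
- a round solid torus $W^+$ with $W\cup u(\partial T)$ in its interior.

The composite $\partial T\to W^+-W\to Y-\beta$ of $u$ and $v$ is homotopic to the inclusion. All three fundamental groups are $\mathbb Z^2$, so $\pi_1\partial T\to\pi_1(W^+-W)$ is an isomorphism.

Only finitely many double cosets $ZgZ\ne Z$ move the preimage of $T$, or that of $W^+$, to meet itself. No such $g$ commutes with $z$. Choose a finite quotient of $G$ in which these finitely many commutators survive. Let $G_1$ be the preimage of the cyclic group generated by the image of $z$. Then $G_1$ contains $Z$ and misses the double cosets. Hence $T$ embeds in $N_1=\mathbb H^3/G_1$, and $W^+$ embeds in $M_1=\widetilde M/G_1$.

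By equivariance, $u$ and $v$ induce maps
$$N_1-\operatorname{int}T\longrightarrow M_1-W\longrightarrow N_1-\beta$$
whose composite is homotopic to the inclusion. The first map is therefore $\pi_1$-injective, and Lemma 4 applies with $\gamma$ the core of $W$. The resulting diffeomorphism lifts to a $G_1$-equivariant diffeomorphism $\mathbb H^3\to\widetilde M$. Let $\Gamma$ be the intersection of the conjugates of $G_1$. ∎

The map $g^{-1}g^*$ commutes with the cocompact group $\Gamma$ and depends only on the coset $g\Gamma$. So there is a constant $c$ with
$$d(g^*x,gx)\le c\qquad\text{for all } g\in G,\ x\in\mathbb H^3.\tag{2}$$

**Lemma 6.** *The group $\Phi=\pi_1(\mathbb H^3-\Delta)$ is free on meridians $x_i$, one for each line. A homeomorphism of $\mathbb H^3$ that moves points a bounded distance and preserves each $\delta_i$ induces an inner automorphism of $\Phi$.*

*Proof.* Expand a ball about a generic point. The complement of $\Delta$ in the ball gains a 1-handle each time the ball reaches a new line, and otherwise does not change. This gives the basis. If we retain only the lines in a finite set $S$, we get the quotient $\Phi_S$ of $\Phi$ that is free on $\{x_i:i\in S\}$.

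Now read the same Morse function from infinity inward. The complement of these finitely many lines in $\mathbb H^3\cup S^2_\infty$ is built from a collar on the punctured sphere by adding 2-handles and a 3-handle. So the group of the punctured sphere surjects onto $\Phi_S$. The given homeomorphism extends by the identity on $S^2_\infty$. Hence the automorphism $\alpha$ that it induces on $\Phi$ descends to an inner automorphism $\alpha_S$ of each $\Phi_S$.

Choose a finite set $S_0\supset\{1,2\}$ containing the letters of $\alpha(x_1)$ and $\alpha(x_2)$. Compose $\alpha$ with conjugation by a word in the letters of $S_0$ so that $\alpha_{S_0}$ becomes trivial. Then $\alpha$ fixes $x_1$ and $x_2$. For every finite $S\supset S_0$, the map $\alpha_S$ is conjugation by an element commuting with $x_1$ and $x_2$, and so is trivial. Every nontrivial element of $\Phi$ survives in some such $\Phi_S$, so $\alpha$ is trivial. ∎

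**Proposition 7.** (i) *In the setting of Proposition 5, if $g^*\delta_i=\delta_{gi}$ for all $g$ and $i$, then $f$ is homotopic to a diffeomorphism.*

(ii) *If a diffeomorphism of $N$ has a lift that commutes with $G$ and preserves each $\delta_i$, then it is isotopic to the identity.*

*Proof.* The group $\Pi=\pi_1(N-\delta)$ has $\Phi$ as a normal subgroup, with quotient $G$. Since $\Phi$ has trivial center, conjugation and projection identify $\Pi$ with
$$\{(\alpha,g)\in\operatorname{Aut}\Phi\times G:\ \alpha \text{ represents the outer automorphism induced by } g\}.\tag{3}$$

(i) Let $\gamma$ be the image of $\Delta$ in $M$. By (2) and Lemma 6, $g$ and $g^*$ induce the same outer automorphism of $\Phi$. So $\pi_1(M-\gamma)$ is also identified with (3). We obtain an isomorphism $\Pi\to\pi_1(M-\gamma)$ that is the identity on $\Phi$ and covers the identity of $G$.

In either group, the peripheral subgroup containing $x_0$ is the centralizer of $x_0$. Indeed, a centralizing element fixes the class of $x_0$ in $H_1(\Phi)$, so its image in $G$ stabilizes $\delta_0$. The peripheral subgroup surjects onto this stabilizer, and the centralizer of $x_0$ in $\Phi$ is $\langle x_0\rangle$. Lemma 4 now gives a diffeomorphism $M\to N$ inducing $f_*$. It is homotopic to $f$ because $N$ is aspherical.

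(ii) The lift moves points a bounded distance. By Lemma 6, the induced automorphism of $\Pi$ can be chosen to be the identity on both $\Phi$ and $G$. By (3) it is then the identity. Isotope the diffeomorphism to preserve a tube about $\delta$. On the aspherical exterior it is homotopic to the identity, so by (A) we may assume it is the identity there. What remains is a homeomorphism of a solid torus fixing the boundary. This is isotopic to the identity rel boundary: straighten a meridian disk and use the Alexander trick. ∎

We turn to the estimate. A compact connected subsurface in the interior of a disk or plane has an *outer boundary*, namely the boundary curve that bounds a subdisk containing the subsurface.

**Lemma 8.** *Let $E\subset\mathbb H^3$ be a smoothly embedded compact disk and let $\Lambda\ge1$. Suppose that each subdisk of $E$ has hyperbolic area at most $\Lambda$ times that of any disk with the same boundary. If $\partial E$ lies in a closed convex set $C$, then $E\subset\mathcal N_{16\Lambda^2}(C)$.*

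*Proof.* Let $p\in E-C$. Let $D$ be the plane through the point $x_0\in C$ nearest to $p$, orthogonal to $[x_0,p]$. In coordinates $(t,x)\in\mathbb R\times D$ the metric is $dt^2+\cosh^2t\,dx^2$. We have $C\subset\{t\le0\}$ and $p=(t_0,x_0)$, and we must bound $t_0$.

Choose $\tau>0$ with $2\Lambda\le\cosh\tau\le3\Lambda$ such that $\{t=\tau\}$ is transverse to $E$. We may assume $t_0>\tau$. Consider the half-infinite cylinders
$$Q_s=\{(t,x):\ t\ge\tau,\ d(x,x_0)\le s\}.$$
Let $A(s)$ be the area of the component of $E\cap Q_s$ containing $p$. For generic $s$, let $\ell(s)$ be the length of the intersection of this component with the side of $Q_s$. The function $A$ is nondecreasing and bounded. The gradient of $d(x,x_0)$ has norm $1/\cosh t$, so the coarea formula gives $A'\ge2\Lambda\ell$ almost everywhere.

The outer boundary of the component bounds a disk $F$ in the plane $\partial Q_s$. The part of $F$ in the base has area at most
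$$2\pi(\cosh s-1)\cosh^2\tau\le9\pi\Lambda^2e^s.$$
On the side, with angular coordinate $\theta$, the area form is $d\omega$ for $\omega=(\sinh t-\sinh\tau)\sinh s\,d\theta$. This form has norm at most $1$ and vanishes along the base. By Stokes' theorem, the part of $F$ in the side has area at most $\ell(s)$. Comparison with $F$ gives
$$A\le\kappa e^s+\tfrac12A',\qquad\kappa=9\pi\Lambda^3.$$
That is, $(e^{-2s}A)'\ge-2\kappa e^{-s}$ almost everywhere. Integrate from $1$ to $\infty$. Since $A$ is monotone and bounded, we get $A(1)\le2e\kappa$.

Since $\int_\tau^\infty dt/\cosh t\le2e^{-\tau}\le1$, the ball $B(p,t_0-\tau)$ lies in $Q_1$. For $w\le t_0-\tau$, let $A_0(w)$ be the area of the component of $E\cap B(p,w)$ containing $p$. For almost every $w$ its outer boundary has length at most $A_0'(w)$. Coning this curve to one of its points gives $A_0\le\Lambda(A_0')^2/4$. Hence $A_0(w)\ge w^2/\Lambda$.

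Therefore $(t_0-\tau)^2\le2e\kappa\Lambda<169\Lambda^4$. As $\tau\le3\Lambda$, we conclude that $t_0\le16\Lambda^2$. ∎

From now on $\Gamma$ is a finite index normal subgroup of $G$. All metrics $\mu$ on $\mathbb H^3$ are $\Gamma$-invariant and satisfy $L^{-1}\rho\le\mu\le L\rho$ for a fixed $L\ge1$. Put $a=16L^4$. By Lemma 8 with $\Lambda=L^2$, an embedded least area disk for any metric within these bounds lies within $a$ of the convex hull of its boundary.

**Definition 9.** A *$(b,R)$-wall* for the pair $\{i,j\}$ and the metric $\mu$ is a properly embedded plane $P\subset\mathcal N_b(D_{ij})$ such that:

- $P$ separates the two components of $\mathbb H^3-\mathcal N_b(D_{ij})$;
- every disk in $P$ with boundary in $B(m_{ij},R)$ is smooth and $\mu$-least area in $\mathbb H^3$.

Let $K_{ij}$ be the closed side of $P$ for which
$$H_{ij}-\mathcal N_b(D_{ij})\subset K_{ij}\subset\mathcal N_b(H_{ij}).$$
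A *$(b,R)$-system* is a $\Gamma$-equivariant choice of such a wall for every pair. Its regions $V_i=\mathbb H^3-\bigcup_{j\ne i}K_{ij}$ are pairwise disjoint, because $K_{ij}\cup K_{ji}=\mathbb H^3$.

A *core* of the system is a $\Gamma$-equivariant family of smooth proper lines $\gamma_i\subset V_i$ with $\pi_1(\mathbb H^3-\gamma_i)\cong\mathbb Z$. Two such families are *equivalent* if a $\Gamma$-equivariant ambient isotopy carries one to the other, respecting indices.

For example, the midplanes form a $(b,R)$-system for $\rho$, for all $b,R>0$, and $\{\delta_i\}$ is a core of it.

**Lemma 10.** *For every $\mu$ and $R$, each pair has an $(a,R)$-wall.*

*Proof.* Write $m=m_{ij}$, $D=D_{ij}$ and $B=B(m,R+a+2)$. Choose a smooth function $\chi$ with values in $[0,1]$ that equals $1$ on $B(m,R+a)$ and $0$ outside $B(m,R+a+1)$. Put
$$\mu'=\chi\mu+(1-\chi)L^{-1}\rho,\qquad\text{so that}\qquad L^{-1}\rho\le\mu'\le\mu.$$
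The boundary of $B$ is strictly convex for $\mu'$. By (D), the circle $D\cap\partial B$ spans an embedded $\mu'$-least area disk $\sigma\subset B$. Radial retraction onto $B$ does not increase $\mu'$-area, so $\sigma$ is $\mu'$-least area in all of $\mathbb H^3$.

Set $P=\sigma\cup(D-B)$. By Lemma 8, $P\subset\mathcal N_a(D)$. It separates as required because it agrees with $D$ outside a compact set. A disk in $P$ with boundary in $B(m,R)$ is a subdisk of $\sigma$. By Lemma 8 it lies in $B(m,R+a)$, where $\mu'=\mu$. Since $\mu'\le\mu$ everywhere, it is $\mu$-least area. ∎

**Proposition 11.** *Suppose $\delta$ satisfies the insulator condition. Given $\Gamma$, $L$ and $b>0$, there is an $R$ such that the following hold for every $\mu$.*

(i) *Any two $(b,R)$-systems for $\mu$ have a common core, and all cores of a given system are equivalent.*

(ii) *If a $(b,R)$-system is equivariant under an action $g\mapsto g^*$ as in Proposition 5, then it has a core with $g^*\gamma_i=\gamma_{gi}$ for all $g\in G$.*

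*Proof.* Consider two systems, possibly equal. There are finitely many $\Gamma$-orbits of indices, so we may choose $R$ for one index $i$ at a time. Let $V$ be the intersection of the two regions $V_i$. Let $z$ generate the stabilizer of $\delta_i$ in $\Gamma$, and put $T(s)=\mathcal N_s(\delta_i)$. We first choose three constants $r,n,q$ that depend only on $\Gamma$ and $b$.

Choose $r$ so that
$$\text{every point outside }\operatorname{int}T(r)\text{ lies in some }H_{ij}-\mathcal N_b(D_{ij}).\tag{4}$$
To see that this is possible, let $d_0=\operatorname{diam}N$ and $r>d_0$. Such a point is within $d_0$ of a point $p$ on some $\delta_j$, $j\ne i$. If $p$ is at distance $w$ from the foot of the common perpendicular, then
$$\sinh d(p,D_{ij})=\sinh(d_{ij}/2)\cosh w,\qquad w+d_{ij}\ge r-d_0.$$
So $d(p,D_{ij})>b+d_0$ once $r$ is large, which gives (4).

Thus $V\subset\operatorname{int}T(r)$. Only walls with $d_{ij}\le2(r+b)$ can have $K_{ij}$ meeting $T(r)$. List the walls of both systems that satisfy this inequality as $P_k$, with associated $K_k,H_k,D_k,C_k,\zeta_k,m_k$. The list has finitely many $\langle z\rangle$-orbits, and $V=T(r)-\bigcup K_k$ is open.

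Each $\mathcal N_b(H_k)$ has bounded projection to $\delta_i$. So we can choose $n\ge1$ such that each of them embeds in the open solid torus $Y=\mathbb H^3/\langle z^n\rangle$. The listed walls project to $q$ properly embedded planes in $Y$, counted with repetition.

*Step 1. Given $s$, the following holds for all large $R$. A disk $E\subset P_k$ with $\partial E\subset T(s)$ lies in $T(s+a)$, and it misses every $P_l$ that $\partial E$ misses.*

The set $T(s+a)\cap\mathcal N_b(H_k)$ lies within a bounded distance of $m_k$, where "bounded" means in terms of $\Gamma,L,b,s$. So for large $R$ the disk $E$ is least area. By Lemma 8 it lies in $T(s+a)$, and hence has bounded diameter.

Suppose that $E$ meets $P_l$ but $\partial E$ does not. Then $E$ lies in the interior of a ball about $m_l$ of bounded radius. We may assume that this radius is less than $R$ and that the boundary sphere is transverse to $P_l$. Take a component of the part of $P_l$ in the ball that meets $E$. Its outer boundary bounds a least area disk $E'\subset P_l$. The disks $E$ and $E'$ contradict (E).

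*Step 2. For large $R$, if $C_k\cap C_l=\emptyset$ then $K_k\cap K_l=\emptyset$.*

The set $\mathcal N_b(H_k)\cap\mathcal N_b(H_l)$ is bounded, and it is nonempty for only finitely many such pairs modulo $z$. Enclose it in the interior of a ball about $m_k$ whose boundary is transverse to $P_k$. The radius can be bounded in terms of $\Gamma$ and $b$. If $P_k$ met $P_l$, the outer boundary of a component of $P_k$ in this ball would bound a disk violating Step 1. So the two planes are disjoint.

Each plane is connected and unbounded, while $K_k\cap K_l$ is bounded. Hence $P_k$ misses $K_l$ and $P_l$ misses $K_k$. The bounded set $K_k\cap K_l$ thus has empty frontier, so it is empty.

Now fix $R$ so that Step 2 holds, Step 1 holds for $s=r+1+qa$ and all smaller $s$, and the $P_k$ are smooth in $T(r+1+qa)$. Call a loop *essential* if it is not null-homotopic in $Y$.

*Step 3. The set $V/\langle z^n\rangle$ contains an essential loop.*

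On $T(r)$ define
$$\psi_k(x)=\max\{0,\ \varepsilon-d(x,K_k\cap T(r))\},\qquad\varphi(x)=\sum_k\psi_k(x)\,\zeta_k\in\mathbb C.$$
By Step 2 and cocompactness, we can choose $\varepsilon>0$ so that, for every $x$, the disks $C_k$ with $\psi_k(x)>0$ meet pairwise. By (1), $\varphi$ has no zero outside $V$.

Let $\psi_k'$ be the distance to the complement of the open set $H_k-\mathcal N_b(D_k)$, and put $\varphi'=\sum\psi_k'\zeta_k$. At a point $(\zeta,h)$ of $\partial T(r)$, some $\psi'_k$ is positive by (4). Whenever $\psi_k'$ is positive, so is $\psi_k$; moreover $\zeta\in C_k$, so that $\operatorname{Re}(\zeta_k\bar\zeta)>0$. Hence the straight line homotopies from $\varphi$ to $\varphi'$ and from $\varphi'$ to $\zeta$ have no zeros on $\partial T(r)$. So $\varphi$ has winding number $1$ around a meridian of $T(r)$.

Write $z(\zeta,h)=(\lambda\zeta,|\lambda|h)$. Then $\varphi(zx)=\lambda\varphi(x)$. The function $h^{-\log\lambda/\log|\lambda|}\varphi$ is therefore $z$-invariant, with the same zeros and the same winding number. Approximate it on $T(r)/\langle z^n\rangle$ by a smooth function having $0$ as a regular value. The zero set is a closed 1-manifold in $V/\langle z^n\rangle$ whose intersection number with a meridian disk is $\pm1$. One of its components is essential.

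Call a solid torus in $Y$ *standard* if it is ambient isotopic to $T(r)/\langle z^n\rangle$. We use the notation $T(s)$ also for the image of this tube in $Y$.

*Step 4. Let $A\subset V/\langle z^n\rangle$ be a nonempty finite union of compact connected sets, each containing an essential loop. Then $A$ lies in the interior of a standard solid torus $W\subset V/\langle z^n\rangle$.*

Start with $W=T(r)$, and move it off the $q$ planes one at a time. Suppose that $W$ has $A$ in its interior, misses the first $m$ planes, and lies in $\operatorname{int}T(r+1+ma)$. Make $\partial W$ transverse to the next plane $P$. By Step 1, each curve of $\partial W\cap P$ bounds a disk in $P$ that misses the first $m$ planes and lies in $\operatorname{int}T(r+1+(m+1)a)$.

Let $E$ be an innermost such disk. It misses $A$, so it is not a meridian disk of $W$. The torus $\partial W$ is incompressible to the outside. Hence $\partial E$ bounds a disk $F\subset\partial W$, and the sphere $E\cup F$ bounds a ball in $Y$. This ball misses:

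- $A$ and $\partial W-F$, whose components miss the sphere and contain essential loops;
- the first $m$ planes and the complement of $\operatorname{int}T(r+1+(m+1)a)$, each of which is closed, connected, noncompact and disjoint from the sphere.

Push $F$ across the ball and slightly beyond. This removes at least one curve of $\partial W\cap P$ and creates none. After finitely many such moves $\partial W$ misses $P$, and then so does the compact set $W$. This completes the inductive step.

In the end $W$ is connected, contains $A$, and misses all $q$ planes. So it misses the image of every $K_k$. By (4) it misses $\partial T(r)$, and it therefore lies in $V/\langle z^n\rangle$.

*Step 5. Conclusion.*

By Step 3, and by Step 4 applied to a pair of loops, exactly one component $U'$ of $V/\langle z^n\rangle$ contains an essential loop. By Step 4 again, $U'$ is an increasing union of standard solid tori $W$. By (A), two such tori, one in the interior of the other, cobound a product. So $U'$ is an open solid torus, and both $U'-\operatorname{int}W$ and $Y-\operatorname{int}W$ are products $\partial W\times[0,\infty)$.

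The preimage $\widehat V$ of $U'$ is the only $z^n$-invariant component of $V$. Any $z^n$-invariant line $\gamma\subset V$ lies in $\widehat V$ and projects into one of the tori $W$. The product structures then give
$$\pi_1(\widehat V-\gamma)\cong\pi_1(\mathbb H^3-\gamma).\tag{5}$$

For (i), put $y=z$. For (ii), take both systems to be the given one, and put $y=g^*$, where $g$ generates the stabilizer of $\delta_i$ in $G$. In either case $y$ preserves $V$ and commutes with $z^n$, so it preserves $\widehat V$. The manifold $U=\widehat V/\langle y\rangle$ is orientable, has group $\mathbb Z$, and is finitely covered by $U'$. Irreducibility and the finite generation condition in (B) pass to finite quotients. So $U$ is an open solid torus.

By (5) and (C), the $y$-invariant lines $\gamma\subset V$ with $\pi_1(\mathbb H^3-\gamma)\cong\mathbb Z$ are exactly the preimages of the cores of $U$. Such a line therefore exists, and it is unique up to a compactly supported isotopy of $U$. Do this for one index in each orbit and translate. Since the regions $V_i$ are pairwise disjoint, (i) and (ii) follow. ∎

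**Proposition 12.** *Let $b\ge a$, and let $R$ be as in Proposition 11. The cores of any $(b,R)$-systems for two metrics $\mu_0$ and $\mu_1$ are equivalent.*

*Proof.* Put $\mu_t=(1-t)\mu_0+t\mu_1$. Applying Lemma 10 to one pair in each $\Gamma$-orbit gives a system for $\mu_t$. We use the same balls and cutoff functions for all $t$. By Proposition 11(i), all cores of all $(b,R)$-systems for $\mu_t$ lie in one equivalence class $[\mu_t]$. It suffices to show that this class is locally constant in $t$.

Let $t_\nu\to t$. By (D) and a diagonal argument, we may pass to a subsequence along which each of the disks $\sigma$ of Lemma 10 converges uniformly. The limit disks define a system for $\mu_t$. Let $\{\gamma_i\}$ be a core of it.

Each $\gamma_i$ lies in $\mathcal N_r(\delta_i)$, with $r$ as in (4). Only finitely many $\Gamma$-orbits of pairs $(i,j)$ have $\mathcal N_b(H_{ij})$ meeting this tube. For these pairs, the closed set $\gamma_i$ misses the limit wall, and the walls vary only in their compact disks. So $\gamma_i$ misses the corresponding walls for $\mu_{t_\nu}$ when $\nu$ is large. It lies on the correct side of them, since it is unbounded and $\mathcal N_r(\delta_i)\cap\mathcal N_b(H_{ij})$ is bounded.

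Thus $\{\gamma_i\}$ is also a core for $\mu_{t_\nu}$. Every sequence $t_\nu\to t$ therefore has terms with $[\mu_{t_\nu}]=[\mu_t]$, which proves local constancy. ∎

**Theorem 13.** *If $\delta$ satisfies the insulator condition and $M$ is irreducible, then every homotopy equivalence $f:M\to N$ is homotopic to a diffeomorphism.*

*Proof.* Take $\Gamma$ and $g\mapsto g^*$ from Proposition 5, and $c$ from (2). Let $\mu_0$ be the lift of a Riemannian metric on $M$, and let $\mu_1=\rho$. Choose $L$ for $\mu_0$, put $b=a+c$, and take $R$ from Proposition 11.

Choose an $(a,R+c)$-wall for $\mu_0$ for one pair in each $G$-orbit, and translate these walls by the $\mu_0$-isometries $g^*$. By (2) the result is a $(b,R)$-system. By Proposition 11(ii) it has a core with $g^*\gamma_i=\gamma_{gi}$.

By Proposition 12 this core is equivalent to the core $\{\delta_i\}$ of the midplane system. So a diffeomorphism of $\mathbb H^3$ commuting with $\Gamma$ carries each $\gamma_i$ to $\delta_i$. After conjugating the action $g\mapsto g^*$ by it, we have $g^*\delta_i=\delta_{gi}$. Proposition 7(i) finishes the proof. ∎

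**Theorem 14.** *If $\delta$ satisfies the insulator condition, then every diffeomorphism $f$ of $N$ that is homotopic to the identity is isotopic to the identity.*

*Proof.* Lifting the homotopy gives a lift $\tilde f$ that commutes with $G$ and moves points at most some distance $c$. Take $\Gamma=G$ and $\mu_0=\rho$, and let $\mu_1$ be the pullback of $\rho$ by $\tilde f$. Choose $L$ for $\mu_1$ and put $b=a+c$.

For every $R$, the planes $\tilde f^{-1}(D_{ij})$ form a $(b,R)$-system for $\mu_1$ with core $\{\tilde f^{-1}(\delta_i)\}$. By Proposition 12 this core is equivalent to $\{\delta_i\}$. After an isotopy of $f$, its lift therefore preserves each $\delta_i$, and Proposition 7(ii) applies. ∎

**Corollary 15.** *The conclusions of Theorem 1 hold whenever some geodesic of $N$ satisfies the insulator condition. In particular, Theorem 1 holds.*

*Proof.* Part (i) is Theorem 13. For (ii), given homotopic homeomorphisms $f_0,f_1:M\to N$, isotope $f_1f_0^{-1}$ to a diffeomorphism and apply Theorem 14. For (iii), Mostow rigidity [Mo] shows that any hyperbolic metric on $N$ is the pullback of $\rho$ by a diffeomorphism homotopic to the identity. By Theorem 14 and (F), this diffeomorphism is smoothly isotopic to the identity. Pulling back $\rho$ along the isotopy gives the required path. The last assertion follows from Remark (i) after Definition 3. ∎

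*Remark 16 (Why compact disks are enough).* The constant in Lemma 8 does not depend on the size of the disk. So the numbers $r$, $n$ and $q$ are known before any disk is chosen, and every move in Step 4 takes place in the tube $T(r+1+qa)$. The walls need to be least area only in a bounded neighborhood of that tube. Hence $R$ can be chosen last, and no limit $R\to\infty$ is taken.

## Acknowledgments

Insulators, the solid torus cut out by minimal surfaces, and its transport along a path of metrics are Gabai's ideas [G2], [G3]. Altering the metric near a large sphere in order to apply [MY] is a standard device. A convex hull estimate for least area disks in cocompact metrics is in [G3], and Bangert and Lang [BL] prove estimates of this kind for quasiminimizing submanifolds.

Proposition 5 is the theorem of [G1]. Its proof here draws on the treatment of Funar and Gadgil [FuG], who also begin from tameness of the cyclic cover, and on Long's separability argument [L]. The Morse theory of geodesic links in Lemma 6 is well known; see [FrG]. A version of Proposition 7(ii), proved using hyperbolization, appears in [FuG].
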